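\documentclass[11pt,reqno,a4paper]{amsart}
\usepackage{fullpage}
\usepackage{amsmath}
\usepackage{amssymb}

\newcommand{\ric}{\mathrm{Ric}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\jj}{\mathfrak{j}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Proposition}[Lemma]{Proposition}
\newtheorem{Theorem}[Lemma]{Theorem}
\theoremstyle{definition}
\newtheorem{Remark}[Lemma]{Remark}

\numberwithin{equation}{section}

\title{A Short Proof of the Classification of K\"ahlerian Twistor Spinors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
M.~Pilca described the compact simply connected spin K\"ahler manifolds of
constant scalar curvature that carry non-extremal K\"ahlerian twistor spinors.
We give a short proof of her theorem. The gradient of the squared length of the
spinor is a holomorphic vector field, along which the Ricci tensor satisfies a
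Riccati equation. This determines the Ricci eigenvalues, and the first
derivative test at a maximum of one function then shows that the Ricci tensor
is parallel. Neither the twistor connection nor the splitting theorem of
Apostolov, Dr\u aghici and Moroianu is needed.

\vspace{0.1cm}

keywords: Dirac operator, K\"ahlerian twistor spinor, Kirchberg's inequality,
parallel Ricci tensor.
\end{abstract}

\maketitle

\tableofcontents

\section*{Introduction}

The aim of this note is to give a direct proof of the geometric description of
compact K\"ahler manifolds of constant scalar curvature with K\"ahlerian twistor
spinors.

The spinor bundle of a spin K\"ahler manifold $(M^{2m},g,J)$ is a sum of
parallel subbundles $\Sigma_0M,\dots,\Sigma_mM$, and the Dirac operator
$D=D^++D^-$ has a part raising the degree and a part lowering it. A section
$\varphi$ of $\Sigma_rM$ is a {\it K\"ahlerian twistor spinor} if, for every
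tangent vector $U$,
\begin{equation}\label{twistor}
\nabla_U\varphi=-a\,U^-\cdot D^+\varphi-b\,U^+\cdot D^-\varphi,
\qquad a=\frac{1}{2(r+1)},\quad b=\frac{1}{2(m-r+1)},
\end{equation}
where $U^\pm=\frac12(U\mp iJU)$. It is called {\it anti-holomorphic} if in
addition $D^-\varphi=0$, and {\it holomorphic} if $D^+\varphi=0$.

Such spinors come from eigenvalue estimates. In 1986 K.-D.~Kirchberg
\cite{kirch86} bounded the spectrum of $D^2$ from below on compact K\"ahler
manifolds of positive scalar curvature, and the equality case was later expressed
by twistor equations \cite{kirch90,hij,pg}. A.~Moroianu determined the limiting
manifolds, first in odd complex dimension \cite{am_odd} and then in even complex
dimension \cite{am_even1,am_even}. In 2008 M.~Pilca reduced the case of an
arbitrary degree $0<r<m$ to the odd-dimensional one. Her result
\cite[Theorem~5.15]{pilca} is the following.

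\begin{Theorem}\label{main}
Suppose that a compact simply connected spin K\"ahler manifold $(M^{2m},g,J)$
has constant scalar curvature and carries a non-parallel K\"ahlerian twistor
spinor in $\Sigma_rM$, where $0<r<m$. Then $r\neq\frac m2$, and $M$ is a
K\"ahler product $M_1\times M_2$ with the following properties.
\begin{enumerate}
\item $M_1$ is Ricci-flat (possibly a point) and $M_2$ is an irreducible
K\"ahler-Einstein manifold of complex dimension $n=2\min(r,m-r)+1$.
\item $M_2$ is a limiting manifold for Kirchberg's inequality. Hence it is
$\mathbb{C}P^{n}$ if $n\equiv1\bmod4$, and the twistor space of a quaternionic
K\"ahler manifold of positive scalar curvature if $n\equiv3\bmod4$.
\item If $r<\frac m2$, every K\"ahlerian twistor spinor in $\Sigma_rM$ is
anti-holomorphic and equals $\xi_0\otimes\varphi_r$. If $r>\frac m2$, it is
holomorphic and equals $\xi_{2r-m-1}\otimes\varphi_{m-r+1}$. Here $\xi_k$ is a
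parallel section of $\Sigma_kM_1$, and $\varphi_l$ is an anti-holomorphic,
respectively holomorphic, K\"ahlerian twistor spinor in $\Sigma_lM_2$.
\item Nonzero K\"ahlerian twistor spinors occur in at most one degree in each of
the intervals $(0,\frac m2)$ and $(\frac m2,m)$.
\end{enumerate}
\end{Theorem}

The main difficulty is to show that the Ricci tensor is parallel. In \cite{pilca}
the twistor equation is prolonged to a connection, whose curvature is computed.
The eigenvalues of the Ricci tensor are then found by a simultaneous induction on
six families of identities, taken over from \cite{am_even1}. Parallelism is
deduced from the splitting theorem of V.~Apostolov, T.~Dr\u aghici and A.~Moroianu
\cite{adm}, which rests on Sekigawa's integral formula for almost K\"ahler
manifolds. Finally, twistor spinors are analyzed separately on products and on
K\"ahler-Einstein manifolds.

We replace these steps by the study of one vector field. For $r\leq\frac m2$, let
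$V$ be a suitable multiple of the $(1,0)$-gradient of $f=|\varphi|^2$. After
rescaling the metric, we find
\[\nabla_V\ric=f\,(\ric-\ric^2).\]
Taking traces shows that $\ric$ is a projection. We then check that
$f|\nabla\ric|^2$ is monotone along $V$ and cannot have a positive maximum. So
$\ric$ is parallel, and the form of the spinor can be read off. Besides standard
spin and K\"ahler geometry and the de~Rham decomposition, we quote only Moroianu's
list of limiting manifolds in odd dimension (Theorem~\ref{odd}). As in
\cite{pilca}, it supplies the second sentence of (2), and we use it nowhere else.

Several ingredients are due to others. The statements of \S\,\ref{secttw} are in
\cite[Proposition~5.1, Lemma~5.6]{pilca}; we prove them directly, using a device
from the proofs of Kirchberg's inequality by P.~Gauduchon \cite{pg} and
U.~Semmelmann \cite{uwe}. The idea of computing the traces of all powers of $\ric$
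is Moroianu's \cite{am_even1}. For K\"ahlerian Killing spinors, the holomorphic
gradient of the squared length goes back to Kirchberg \cite{kirch93}, see also
\cite[Proposition~2.1]{gs}. To our knowledge, the use of the Riccati equation and
the maximum argument of \S\,\ref{sectpar} are new in this problem.

We fix the notation in \S\,\ref{sectprel} and derive the equations satisfied by
$\varphi$ and $D\varphi$ in \S\,\ref{secttw}. In \S\,\ref{sectric} we prove that
the Ricci tensor is parallel, and in \S\,\ref{sectdesc} we deduce
Theorem~\ref{main}.

\section{Preliminaries: Spin Geometry on K\"ahler Manifolds}\label{sectprel}

\subsection{Notation and Standard Formulas}

Manifolds are connected, $S$ is the scalar curvature, and $\{e_j\}$ is a local
real orthonormal frame, with summation over repeated $j$. Tensors and connections
are extended complex linearly. The letters $U,W$ denote arbitrary complex tangent
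vectors, while $X,Y,Z$ always denote vectors in $T:=T^{1,0}M$. Hermitian products
$\ip{\cdot}{\cdot}$ are linear in the first argument, and $\ip XY=g(X,\bar Y)$.
We write $R_{U,W}=\nabla^2_{U,W}-\nabla^2_{W,U}$. The K\"ahler condition gives
$R_{X,Y}=R_{\bar X,\bar Y}=0$.

We recall some textbook facts \cite{book}. Clifford multiplication satisfies
\[U\cdot W+W\cdot U=-2g(U,W),\qquad
\ip{U\cdot\varphi}{\psi}=-\ip{\varphi}{\bar U\cdot\psi}.\]
The subbundle $\Sigma_rM$ is the eigenbundle of the K\"ahler form for the
eigenvalue $i(2r-m)$. One has $U^\pm\cdot\Sigma_rM\subset\Sigma_{r\pm1}M$ and
\begin{equation}\label{contr}
e_j^+\cdot e_j^-=-2r,\qquad e_j^-\cdot e_j^+=-2(m-r)\qquad\text{on }\Sigma_rM.
\end{equation}
The line bundles $\Sigma_0M$ and $\Sigma_mM$ are square roots of the canonical
bundle and of its dual, so they are flat if $\ric=0$. The operators
$D^\pm=e_j^\pm\cdot\nabla_{e_j}$ are formal adjoints of each other and have square
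zero. The Schr\"odinger-Lichnerowicz formula reads
\begin{equation}\label{lich}
D^2=D^-D^++D^+D^-=\nabla^*\nabla+\tfrac14S,
\end{equation}
and the Ricci identity $e_j\cdot R_{e_j,U}=\frac12\ric(U)\cdot{}$ gives, for every
spinor $\chi$,
\begin{equation}\label{comm}
\nabla_U(D\chi)=e_j\cdot\nabla^2_{e_j,U}\chi-\tfrac12\ric(U)\cdot\chi.
\end{equation}

There is a parallel anti-linear bijection $\jj:\Sigma_rM\to\Sigma_{m-r}M$ with
$\jj(U\cdot\varphi)=\bar U\cdot\jj\varphi$. It preserves the class of K\"ahlerian
twistor spinors and exchanges the holomorphic and the anti-holomorphic ones.

Let $P$ be the restriction of $\ric$ to $T$. It is self-adjoint, with trace
$\frac S2$, and
\begin{equation}\label{codazzi}
(\nabla_UP)^*=\nabla_{\bar U}P,\qquad (\nabla_XP)Y=(\nabla_YP)X.
\end{equation}
The second relation says that the Ricci form is closed.

\subsection{Limiting Manifolds in Odd Complex Dimension}

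On a compact spin K\"ahler manifold of odd complex dimension $n$ with $S>0$,
Kirchberg's inequality \cite{kirch86} states that the eigenvalues of $D^2$ are at
least $\frac{n+1}{4n}\inf S$. The manifold is called {\it limiting} if this number
is an eigenvalue.

\begin{Theorem}[Moroianu \cite{am_odd}]\label{odd}
A limiting manifold of complex dimension $4k+1$ is $\mathbb{C}P^{4k+1}$. A
limiting manifold of complex dimension $4k+3$ is the twistor space of a
quaternionic K\"ahler manifold of positive scalar curvature.
\end{Theorem}

\section{K\"ahlerian Twistor Spinors}\label{secttw}

In this section and the next, $M$ is compact, $S$ is constant, $0<r\leq\frac m2$,
and $\varphi$ is a non-parallel K\"ahlerian twistor spinor in $\Sigma_rM$. We do
not assume that $M$ is simply connected.

\begin{Proposition}\label{special}
The spinor $\varphi$ is anti-holomorphic, $S$ is positive, and
\begin{equation}\label{eigen}
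D^2\varphi=\frac{r+1}{2(2r+1)}\,S\varphi.
\end{equation}
\end{Proposition}

\begin{proof}
Differentiating and contracting \eqref{twistor} gives
$\nabla^*\nabla\varphi=aD^-D^+\varphi+bD^+D^-\varphi$. By \eqref{lich},
\begin{equation}\label{weitz}
(1-a)D^-D^+\varphi+(1-b)D^+D^-\varphi=\tfrac14S\varphi.
\end{equation}
Put $\chi=D^-\varphi$ and $\eta=D\chi=D^+\chi\in\Gamma(\Sigma_rM)$. Applying $D^-$
to \eqref{weitz} yields $(1-b)D^2\chi=\frac14S\chi$, that is,
$\nabla^*\nabla\chi=bD^2\chi$. Thus $\|\nabla\chi\|^2=b\|\eta\|^2$ for the $L^2$
norms. On the other hand, by Cauchy-Schwarz and \eqref{contr},
\[|\eta|^2=-\ip{\nabla_{e_j}\chi}{e_j^-\cdot\eta}
\leq\sqrt{2r}\,|\nabla\chi|\,|\eta|.\]
Hence $\|\eta\|^2\leq2rb\,\|\eta\|^2$. As $2rb=\frac{r}{m-r+1}<1$, we get $\eta=0$,
and so $\|\chi\|^2=\int_M\ip{\varphi}{D^+\chi}=0$.

Now \eqref{weitz} reduces to \eqref{eigen}. Since $\varphi$ is not parallel,
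\eqref{twistor} shows that $D\varphi\not\equiv0$, so the eigenvalue in
\eqref{eigen} is positive.
\end{proof}

We rescale the metric so that $S=2(2r+1)$ and set
$\psi=D\varphi\in\Gamma(\Sigma_{r+1}M)$. Then $2aD\psi=\varphi$.

\begin{Lemma}\label{system}
For all $U$,
\begin{gather}
\nabla_U\varphi=-a\,U^-\cdot\psi,\qquad
\nabla_U\psi=-\tfrac12\ric(U^+)\cdot\varphi,\label{sys}\\
\ric(U^-)\cdot\varphi=U^-\cdot\varphi,\qquad
\ric(U^-)\cdot\psi=U^-\cdot\psi.\label{alg}
\end{gather}
Moreover, the set $\{\varphi\neq0\}$ is dense in $M$.
\end{Lemma}

\begin{proof}
The first equation is \eqref{twistor}. It gives
\[e_j\cdot\nabla^2_{e_j,U}\varphi=-a\,e_j\cdot U^-\cdot\nabla_{e_j}\psi
=a\,U^-\cdot D\psi+2a\nabla_{U^-}\psi,\]
so \eqref{comm} with $\chi=\varphi$ becomes
\[\nabla_U\psi-2a\nabla_{U^-}\psi+\tfrac12\ric(U^+)\cdot\varphi
=\tfrac12\big(U^--\ric(U^-)\big)\cdot\varphi.\]
The two sides have degrees $r+1$ and $r-1$, so both vanish. For the right side this
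is the first equation of \eqref{alg}. On the left side, replacing $U$ by $U^-$ gives
$\nabla_{U^-}\psi=0$, because $2a\neq1$. The second equation of \eqref{sys} follows.
Next apply \eqref{comm} to $\chi=\psi$ and the vector $U^-$. The second derivative
term vanishes, and what is left is
$\frac1{2a}\nabla_{U^-}\varphi=-\frac12\ric(U^-)\cdot\psi$. This is the second
equation of \eqref{alg}.

If $\varphi$ vanished on a nonempty open set, so would $\psi=D\varphi$. Since
\eqref{sys} is a linear ordinary differential equation along every curve, $\varphi$
would vanish identically.
\end{proof}

\section{The Ricci Tensor}\label{sectric}

\subsection{A Holomorphic Vector Field}

At each point of $M$ consider the subspace
\[N=\{Z\in T:\ \bar Z\cdot\varphi=\bar Z\cdot\psi=0\},\]
whose dimension may depend on the point. By \eqref{alg}, it contains the image of
$P-1$. Define a function $f$, a section $V$ of $T$ and an endomorphism $H$ of $T$ by
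\[f=|\varphi|^2,\qquad \ip VZ=\ip{\bar Z\cdot\psi}{\varphi},\qquad HX=\nabla_XV.\]

\begin{Lemma}\label{field}
One has $V(f)=-a|V|^2$ and $\nabla_{\bar X}V=0$. If $A$ is an endomorphism of a
fiber of $T$ whose image lies in $N$, then
\begin{equation}\label{key}
A^*V=0,\qquad HA=fPA,\qquad A^*H=fA^*P.
\end{equation}
\end{Lemma}

\begin{proof}
By \eqref{sys}, $\nabla_X\varphi=0$ and $\nabla_{\bar X}\psi=0$. This implies
$\nabla_{\bar X}V=0$ and
$\bar Z(f)=\ip{\nabla_{\bar Z}\varphi}{\varphi}=-a\ip VZ$. As $f$ is real, we get
$V(f)=-a|V|^2$. We also get $-a\ip{HX}{Z}=\nabla^2_{X,\bar Z}f$, so $H$ is
self-adjoint.

Let $Z\in N$. Then $\ip VZ=0$, and \eqref{sys} gives
\[\ip{HX}{Z}=\ip{\bar Z\cdot\nabla_X\psi}{\varphi}
+\ip{\bar Z\cdot\psi}{\nabla_{\bar X}\varphi}
=-\tfrac12\ip{\bar Z\cdot PX\cdot\varphi}{\varphi}=f\ip{PX}{Z},\]
where the last step uses the Clifford relation and $\bar Z\cdot\varphi=0$. Thus
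$V\perp N$ and $H=fP$ on $N$. These are the first two identities in \eqref{key}, and
the third is the adjoint of the second.
\end{proof}

\subsection{The Eigenvalues of the Ricci Tensor}

\begin{Proposition}\label{proj}
$P$ is an orthogonal projection of rank $2r+1$. Moreover, $[H,P]=0$ and
$\nabla_VP=\nabla_{\bar V}P=0$.
\end{Proposition}

\begin{proof}
Take $A=P-1$ in \eqref{key}:
\[(P-1)V=0,\qquad H(P-1)=f(P^2-P)=(P-1)H.\]
In particular $[H,P]=0$. Differentiating the first identity along $X$ gives
$(\nabla_XP)V=-(P-1)HX=f(P-P^2)X$. By \eqref{codazzi}, this is the Riccati equation
\begin{equation}\label{riccati}
\nabla_VP=f(P-P^2).
\end{equation}
For $s\geq1$ the functions $t_s=\tr P^s$ therefore satisfy
$V(t_s)=sf(t_s-t_{s+1})$. Since $f>0$ on a dense set, $t_{s+1}=t_s$ whenever $t_s$ is
constant. But $t_1=2r+1$, so $t_s=2r+1$ for all $s$, and
\[|P^2-P|^2=t_4-2t_3+t_2=0.\]
Hence $P$ is a projection of rank $2r+1$. Now \eqref{riccati} gives $\nabla_VP=0$,
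whose adjoint is $\nabla_{\bar V}P=0$.
\end{proof}

\subsection{The Ricci Tensor is Parallel}\label{sectpar}

Let $\theta$ be the $(0,1)$-form with values in $\mathrm{End}\,T$ given by
$\theta_{\bar X}=\nabla_{\bar X}P$. By \eqref{codazzi}, it determines $\nabla P$.
Differentiating $P^2=P$ gives
\begin{equation}\label{off}
\nabla_UP=P(\nabla_UP)+(\nabla_UP)P.
\end{equation}

\begin{Lemma}\label{theta}
One has $\nabla_V\theta=f(P\theta-\theta P)$ and $\nabla_{\bar V}\theta=-fP\theta$.
\end{Lemma}

\begin{proof}
We first show that the image of $\nabla_UP$ lies in $N$. Let $Y$ be a local section
of $T$ that is parallel at the point considered, and put $Z=(P-1)Y$. Then $Z$ takes
values in $N$ and $\nabla_UZ=(\nabla_UP)Y$ at that point. In the Clifford algebra,
$\bar Z$ anticommutes with all vectors of type $(0,1)$. It also anticommutes with the
image of $P$, because $PZ=0$. By \eqref{sys}, $\bar Z$ therefore annihilates all first
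derivatives of $\varphi$ and $\psi$. Differentiating
$\bar Z\cdot\varphi=\bar Z\cdot\psi=0$ along $\bar U$ now shows that $\nabla_UZ\in N$,
as claimed. Applying \eqref{key} to $\nabla_UP$ and to its adjoint $\nabla_{\bar U}P$,
we obtain
\begin{equation}\label{HP}
H(\nabla_UP)=fP(\nabla_UP),\qquad(\nabla_UP)H=f(\nabla_UP)P.
\end{equation}

Since $\nabla_{\bar X}V=0$, differentiating $\nabla_VP=0$ gives
$\nabla^2_{\bar X,V}P=0$. For the same reason, and by the first Bianchi identity,
$(\nabla_{\bar X}H)Y=R_{\bar X,Y}V=R_{\bar X,V}Y$. Using $[H,P]=0$ we find
\[(\nabla_V\theta)_{\bar X}=\nabla^2_{V,\bar X}P=[R_{V,\bar X},P]
=-[\nabla_{\bar X}H,P]=[H,\theta_{\bar X}].\]
With \eqref{HP}, this is the first formula.

Similarly, differentiating $\nabla_VP=0$ along $X$ and using $R_{V,X}=0$ gives
$\nabla^2_{V,X}P=-\nabla_{HX}P$. By \eqref{codazzi}, \eqref{HP} and \eqref{off},
\[(\nabla_{HX}P)Y=(\nabla_YP)HX=f(1-P)(\nabla_YP)X=f(1-P)(\nabla_XP)Y
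=f(\nabla_XP)PY.\]
So $\nabla^2_{V,X}P=-f(\nabla_XP)P$, and the adjoint of this identity is the second
formula.
\end{proof}

\begin{Theorem}\label{parallel}
The Ricci tensor of $M$ is parallel.
\end{Theorem}

\begin{proof}
Since $P$ is an orthogonal projection, Lemma~\ref{theta} gives
\[V(|\theta|^2)=\ip{\nabla_V\theta}{\theta}+\ip{\theta}{\nabla_{\bar V}\theta}
=f\big(|P\theta|^2-|\theta P|^2\big)-f|P\theta|^2=-f|\theta P|^2.\]
Together with Lemma~\ref{field}, this yields
\[V(f|\theta|^2)=-a|V|^2|\theta|^2-f^2|\theta P|^2.\]
Suppose that the maximum of $f|\theta|^2$ is positive, and work at a point where it is
attained. The left side vanishes there, so $V=0$ and $\theta P=0$. As $V=0$, we also
have $fP\theta=-\nabla_{\bar V}\theta=0$. By \eqref{off},
$\theta=P\theta+\theta P=0$ at this point, a contradiction. Thus $f|\theta|^2\equiv0$,
and $\theta\equiv0$ by density.
\end{proof}

\section{The Geometric Description}\label{sectdesc}

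On a product of spin K\"ahler manifolds $M_1\times M_2$, the bundle $\Sigma_rM$ is the
sum of the bundles $\Sigma_kM_1\otimes\Sigma_lM_2$ with $k+l=r$. On such a summand,
vectors tangent to $M_1$ act on the first factor, and vectors tangent to $M_2$ act on
the second factor with the sign $(-1)^k$.

\begin{proof}[Proof of Theorem~\ref{main}]
Let $\varphi$ be a non-parallel K\"ahlerian twistor spinor in $\Sigma_rM$. Assume first
that $r\leq\frac m2$, and normalize the metric as in \S\,\ref{secttw}.
Proposition~\ref{proj} gives $2r+1\leq m$, so $r\neq\frac m2$.

{\it The splitting.} By Theorem~\ref{parallel}, the kernel and the image of $\ric$ are
parallel $J$-invariant distributions. De~Rham's theorem gives $M=M_1\times M_2$, where
both factors are compact simply connected spin K\"ahler manifolds, $\ric=0$ on $M_1$,
$\ric=\mathrm{id}$ on $M_2$, and $\dim_{\mathbb C}M_2=n=2r+1$.

{\it The spinor.} For $U$ tangent to $M_1$, equations \eqref{alg} and \eqref{sys} give
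\begin{equation}\label{flat}
U^-\cdot\varphi=0,\qquad\nabla_U\varphi=-a\,U^-\cdot\psi=0.
\end{equation}
By \eqref{contr} on $M_1$, the first relation means that $\varphi$ is a section of
$\Sigma_0M_1\otimes\Sigma_rM_2$. The flat line bundle $\Sigma_0M_1$ has a parallel unit
section $\xi_0$. The second relation then shows that $\varphi=\xi_0\otimes\varphi_r$
for a spinor $\varphi_r$ on $M_2$. Consequently
$D^\pm\varphi=\xi_0\otimes D^\pm\varphi_r$. Since $a$ depends only on $r$, the spinor
$\varphi_r$ is an anti-holomorphic K\"ahlerian twistor spinor. The scalar curvature of
$M_2$ is $S$, and \eqref{eigen} reads $D^2\varphi_r=\frac{n+1}{4n}S\varphi_r$. So $M_2$
is a limiting manifold, and Theorem~\ref{odd} gives (2).

{\it Irreducibility.} The de~Rham factors of $M_2$ are K\"ahler
\cite[Chapter~IX, Theorem~8.1]{kn}. If $M_2$ were reducible, it would thus be a
K\"ahler product $M'\times M''$, with factors of complex dimensions $p,q>0$. For $X$
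tangent to $M'$ and $Y$ tangent to $M''$, \eqref{sys} gives
\[0=R_{X,\bar Y}\varphi=\nabla^2_{X,\bar Y}\varphi
=\tfrac a2\,\bar Y\cdot X\cdot\varphi.\]
Multiply by $\bar X\cdot Y$ and sum over unitary frames of both factors. By
\eqref{contr}, a nonzero component of $\varphi_r$ in $\Sigma_kM'\otimes\Sigma_lM''$
satisfies $l(p-k)=0$, and by symmetry also $k(q-l)=0$. Hence $(k,l)$ is $(0,0)$ or
$(p,q)$. This is impossible, because $0<k+l=r<p+q$.

{\it The case $r>\frac m2$.} We apply the above to
$\jj\varphi\in\Gamma(\Sigma_{m-r}M)$. This gives (1) and (2) with $n=2(m-r)+1$, so that
$\dim_{\mathbb C}M_1=2r-m-1$, and it shows that $\varphi$ is holomorphic. Relations
\eqref{flat} for $\jj\varphi$ say that $U^+\cdot\varphi=0$ and $\nabla_U\varphi=0$ for
$U$ tangent to $M_1$. As before, $\varphi=\xi_{2r-m-1}\otimes\varphi_{m-r+1}$, where
$\xi_{2r-m-1}$ is a parallel section of the line bundle of top degree on $M_1$. The
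coefficient $b$ takes the same value for $\Sigma_rM$ and for $\Sigma_{m-r+1}M_2$, so
$\varphi_{m-r+1}$ is a holomorphic K\"ahlerian twistor spinor.

Finally, since $S>0$, there are no nonzero parallel spinors on $M$, by \eqref{lich}.
The argument therefore applies to every nonzero K\"ahlerian twistor spinor whose degree
lies strictly between $0$ and $m$. The splitting and the integer $n=\mathrm{rank}\,P$
depend only on the metric, so (3) and (4) follow.
\end{proof}

\begin{Remark}
A compact limiting manifold for Kirchberg's inequality in even complex dimension
$m\geq4$ has constant positive scalar curvature and a nonzero K\"ahlerian twistor
spinor in $\Sigma_{\frac m2-1}M$ \cite{kirch90,pg}. Theorem~\ref{parallel} does not
require simple connectedness, so it shows that such a manifold has parallel Ricci
tensor. This was conjectured by A.~Lichnerowicz and first proved by Moroianu
\cite{am_even}, using $\mathrm{Spin}^c$ geometry.
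\end{Remark}

\begin{thebibliography}{99}

\bibitem{adm} \textsc{V. Apostolov, T. Dr\u aghici, A. Moroianu,} {\sl A splitting
theorem for K\"ahler manifolds whose Ricci tensors have constant eigenvalues},
Internat. J. Math. {\bf 12} (2001), 769--789.

\bibitem{book} \textsc{J.-P. Bourguignon, O. Hijazi, J.-L. Milhorat, A. Moroianu,
S. Moroianu,} {\sl A Spinorial Approach to Riemannian and Conformal Geometry},
EMS Monographs in Mathematics (2015).

\bibitem{pg} \textsc{P. Gauduchon,} {\sl L'op\'erateur de Penrose k\"ahl\'erien et les
in\'egalit\'es de Kirchberg}, preprint (1993).

\bibitem{gs} \textsc{N. Ginoux, U. Semmelmann,} {\sl Imaginary K\"ahlerian Killing
spinors I}, arXiv:1102.4263.

\bibitem{hij} \textsc{O. Hijazi,} {\sl Eigenvalues of the Dirac operator on compact
K\"ahler manifolds}, Commun. Math. Phys. {\bf 160} (1994), 563--579.

\bibitem{kirch86} \textsc{K.-D. Kirchberg,} {\sl An estimation for the first eigenvalue
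of the Dirac operator on closed K\"ahler manifolds of positive scalar curvature},
Ann. Global Anal. Geom. {\bf 4} (1986), 291--325.

\bibitem{kirch90} \textsc{K.-D. Kirchberg,} {\sl The first eigenvalue of the Dirac
operator on K\"ahler manifolds}, J. Geom. Phys. {\bf 7} (1990), 449--468.

\bibitem{kirch93} \textsc{K.-D. Kirchberg,} {\sl Killing spinors on K\"ahler manifolds},
Ann. Global Anal. Geom. {\bf 11} (1993), 141--164.

\bibitem{kn} \textsc{S. Kobayashi, K. Nomizu,} {\sl Foundations of Differential
Geometry}, Vol.~II, Interscience (1969).

\bibitem{am_odd} \textsc{A. Moroianu,} {\sl La premi\`ere valeur propre de l'op\'erateur
de Dirac sur les vari\'et\'es k\"ahl\'eriennes compactes}, Commun. Math. Phys.
{\bf 169} (1995), 373--384.

\bibitem{am_even1} \textsc{A. Moroianu,} {\sl On Kirchberg's inequality for compact
K\"ahler manifolds of even complex dimension}, Ann. Global Anal. Geom. {\bf 15} (1997),
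235--242.

\bibitem{am_even} \textsc{A. Moroianu,} {\sl K\"ahler manifolds with small eigenvalues of
the Dirac operator and a conjecture of Lichnerowicz}, Ann. Inst. Fourier {\bf 49} (1999),
1637--1659.

\bibitem{pilca} \textsc{M. Pilca,} {\sl K\"ahlerian twistor spinors}, Math. Z. {\bf 268}
(2011), 223--255. Statements are numbered as in arXiv:0812.3315.

\bibitem{uwe} \textsc{U. Semmelmann,} {\sl A short proof of eigenvalue estimates for the
Dirac operator on Riemannian and K\"ahler manifolds}, Differential Geometry and
Applications, Proceedings, Brno (1998), 137--140.

\end{thebibliography}
\end{document}
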